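\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\epsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Traces in Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

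\begin{abstract}
We give a short proof of the theorem of Ben-Zvi and Nadler that identifies traces of
correspondences, acting on ind-coherent sheaves or $\cD$-modules, with volume forms on derived
fixed loci, and identifies their functoriality with integration. The method is to insert a variable
operator into the trace and to let it have rank one. No traces are calculated in a category of
correspondences, and base change is used only for representable maps. One argument therefore
treats both QCA stacks and ind-inf-schemes, and yields the Grothendieck-Riemann-Roch and
Atiyah-Bott-Lefschetz formulas for each.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the fixed point and character formulas of Ben-Zvi and
Nadler~\cite{BN}. Their proof establishes the formulas in a $2$-category of correspondences and
then carries them over to sheaves. We work with sheaves throughout and rely on a device from linear
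algebra: a natural identity between traces can be checked on operators of rank one. Once a variable
operator is inserted into the trace, most of its functoriality reduces to the projection formula.

We state the theorem in Section~\ref{summary} and outline the argument in Section~\ref{overview}.
Section~\ref{cat} contains the linear algebra, Section~\ref{geom} lists the properties of sheaves
that we use, and Section~\ref{shvs} combines the two.

\subsection{Summary}\label{summary}

\begin{setting}\label{setting}
The ground field $k$ has characteristic zero, and all geometry is derived. A {\em space} is a
prestack locally almost of finite type over $k$. A map of spaces is {\em representable} if it is
ind-inf-schematic, and {\em proper} if it is moreover ind-proper~\cite{GR}. Proper schematic maps
are a special case. A {\em stack} is a space that is either a QCA stack~\cite{DG} with affine
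diagonal, or an ind-inf-scheme~\cite{GR}. The diagonal of a stack is representable.
\end{setting}

Let $\cS$ be the theory $\cQ^!$ of ind-coherent sheaves or the theory $\cD$ of $\cD$-modules. For a
stack $X$, write $\omega_X\in\cS(X)$ for the dualizing sheaf and $\Gamma_X$ for the continuous
functor of global sections. For $\cD$, this is renormalized de Rham cohomology. Put
$\omega(X)=\Gamma_X\omega_X$. A proper map $f:X\to Y$ has an integration map
$\int_f:\omega(X)\to\omega(Y)$.

A self-correspondence of $X$ is a stack $Z$ with two arbitrary maps $p_Z,q_Z:Z\to X$. It has an
endofunctor and a fixed locus
$$
\Phi_Z=q_{Z*}p_Z^!,\qquad Z|_\Delta=Z\times_{X\times X}X .
$$
For $Z=X$, these are the identity and the loop space $\cL X$. A {\em proper map}
$(f,u):(X,Z)\to(Y,W)$ is a commutative diagram
\begin{equation}\label{map of corr}
\vcenter{\xymatrix{
X\ar[d]_f & Z\ar[l]_{p_Z}\ar[r]^{q_Z}\ar[d]^u & X\ar[d]^f\\
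Y & W\ar[l]_{p_W}\ar[r]^{q_W} & Y}}
\end{equation}
with $f$ and $u$ proper. It induces a map $u_\Delta:Z|_\Delta\to W|_\Delta$. It also induces a
transformation $f_*\Phi_Z\to\Phi_Wf_*$, and hence a map on traces (Sections~\ref{abstract funct}
and~\ref{sheaf funct}).

\begin{thm}[{\cite[Theorem 1.4]{BN}}]\label{main}
Let $\cS=\cQ^!$ or $\cD$, and let $X,Y,Z,W$ be stacks.
\begin{enumerate}
\item There is a canonical isomorphism $HH_*(\cS(X))\simeq\omega(\cL X)$.

\item If $f:X\to Y$ is proper, then so is $\cL f$, and the map induced by $f_*$ on Hochschild
homology is $\int_{\cL f}$.

\item {\bf Grothendieck-Riemann-Roch:} For such an $f$ and a compact object $M\in\cS(X)$, the
characters of $M$ and $f_*M$ satisfy $[f_*M]\simeq\int_{\cL f}[M]$.

\item {\bf Atiyah-Bott-Lefschetz:} Let an affine algebraic group $G$ act on $X$, with
$f:X/G\to BG$ proper. For a compact object $M\in\cS(X/G)$ and an element $g\in G(k)$ with derived
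fixed locus $X^g$, we have
$$
[f_*M]|_g\simeq\int_{X^g}[M]|_{X^g}.
$$

\item For a self-correspondence $Z$ of $X$, there is a canonical isomorphism
$\Tr(\Phi_Z)\simeq\omega(Z|_\Delta)$.

\item For a proper map $(f,u):(X,Z)\to(Y,W)$, the map $u_\Delta$ is proper, and the induced map
$\Tr(\Phi_Z)\to\Tr(\Phi_W)$ is $\int_{u_\Delta}$.
\end{enumerate}
\end{thm}

\begin{remark}
In~\cite{BN}, part (6) is stated when the left square of~\eqref{map of corr} is Cartesian. We do not
need this hypothesis. The restrictions in (4) are defined in Section~\ref{characters}. We do not
reprove the results of~\cite{BN} that lie outside this theorem, such as circle equivariance and the
identities in the correspondence category itself.
\end{remark}

\subsection{Inspirations and earlier work}

Categorical traces go back to Dold and Puppe~\cite{DP}, and their higher functoriality is developed
in~\cite{TV,HSS,GKRV}. We take from~\cite{BN} the definition of the map on traces and the
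factorization of $u_\Delta$ through $Z\times_{Y\times Y}Y$. The proof there calculates duals,
transposes, adjoints and the cyclic symmetry of traces for correspondences, and applies a symmetric
monoidal $2$-functor. For QCA stacks that functor is not provided by the references, and
\cite[\S5.3.1]{BN} indicates how to repeat the steps using base change for non-representable maps.
Kondyrev and Prikhodko~\cite{KP} treat schemes, also by way of correspondences, and go on to extract
the Todd class. For the circle action, see also Li and Zhang~\cite{LiZ}.

Calculating traces from kernels is standard; see~\cite[\S3]{GKRV}. The work closest to ours is that
of Gaitsgory and Varshavsky~\cite{GV}. For $\ell$-adic sheaves on Artin stacks, they construct a map
from $\Tr(\Phi_Z)$ to $\omega(Z|_\Delta)$ and show that it commutes with proper pushforward, again
with no Cartesian hypothesis. Their setting is harder, since the categorical K\"unneth formula
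fails. Behind their result lies the Lefschetz-Verdier formula~\cite{V}, which Lu and Zheng~\cite{LZ}
derive from traces in a $2$-category of cohomological correspondences. The trace of a composite,
which we use throughout, is an analogue of the Lefschetz-Verdier pairing.

Checking identities on external products is also an old idea. Our contribution is to apply it to the
whole map on traces, after inserting a variable operator (Lemma~\ref{test}). This removes the need to
identify the cyclic symmetry geometrically, and it removes all non-representable base change. Like
the statement of the theorem, our proof depends on the sheaf theories of~\cite{GR,DG}. It uses them
only through the identities listed in Section~\ref{identities}.

\section{Overview}\label{overview}

Every endofunctor of $\cS(X)$ is the operator $\Theta_K$ attached to a kernel
$K\in\cS(X\times X)$. The identity has kernel $\delta_X=\Delta_*\omega_X$. Put $c_Z=(q_Z,p_Z)$. A
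one-line calculation for $K=P\bt Q$ shows that, for all $K$,
$$
\Tr(\Theta_K\Phi_Z)\simeq\Gamma_Z\,c_Z^!K .
$$
Taking $K=\delta_X$ gives part (5) of the theorem. Only the diagonal is pushed forward here, so the
legs of $Z$ need not be representable.

Now put $h=f\times f$. The map on traces consists of the unit of $(f_*,f^!)$ followed by three
further arrows, and takes the form
$$
\Gamma_Z\,c_Z^!\delta_X\longrightarrow\Gamma_Z\,c_Z^!h^!\delta_Y\simeq
\Gamma_Z\,u^!c_W^!\delta_Y\longrightarrow\Gamma_W\,c_W^!\delta_Y .
$$
The last map is the composite of those three arrows. It makes sense with any kernel in place of
$\delta_Y$, and in rank one it is seen to be integration along $u$. The first map comes from
integration along the relative diagonal of $f$, because a unit is determined by its counit. This
gives part (6), and the other parts follow from (5) and (6).

\section{Traces in category theory}\label{cat}

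Categories are presentable dg categories over $k$, and functors are continuous unless we say
otherwise. An equality of natural transformations means a canonical homotopy between them.

\subsection{Operators of rank one}

Let $C$ and $D$ be dualizable categories. Then $C^\vee=\Fun(C,\Vect)$ and
$\Fun(C,D)\simeq C^\vee\ot D$. The object $\lambda\ot d$ is the operator $x\mapsto\lambda(x)\ot d$,
and we say that it has {\em rank one}.

By the universal property of the tensor product, a functor out of $\Fun(C,D)$ may be specified on
the operators $\lambda\ot d$, bilinearly and naturally in $\lambda$ and $d$. The same holds for a
transformation between two such functors, and for a homotopy between two transformations. This is
what we mean by checking in rank one. All of our calculations will be natural in both variables.

The trace $\Tr:\End(C)\to\Vect$ is the evaluation $\Tr(\lambda\ot x)=\lambda(x)$, and
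$HH_*(C)=\Tr(\id_C)$. For $R:D\to C$ and $\Xi:C\to D$, the cyclic symmetry
$\Tr(R\,\Xi)\simeq\Tr(\Xi R)$ is the isomorphism that identifies both sides with $\lambda(Rd)$ when
$\Xi=\lambda\ot d$.

\subsection{Functoriality of traces}\label{abstract funct}

Let $F:C\to D$ have a continuous right adjoint $R$, with unit $\eta$ and counit $\eps$. Fix
$\Phi\in\End(C)$ and $\Psi\in\End(D)$. Giving a transformation $\alpha:F\Phi\to\Psi F$ is equivalent
to giving its mate
$$
\beta=\Psi\eps\circ\alpha R:F\Phi R\longrightarrow\Psi .
$$
For a variable operator $\Theta\in\End(D)$, let $s(\Theta)$ be the composite
\begin{equation}\label{s}
\Tr(R\Theta F\Phi)\xrightarrow{\ \alpha\ }\Tr(R\Theta\Psi F)\simeq\Tr(\Theta\Psi FR)
\xrightarrow{\ \eps\ }\Tr(\Theta\Psi).
\end{equation}
The induced map on traces, as defined in~\cite[\S3.5]{BN}, is
\begin{equation}\label{trace map}
\Tr(\Phi)\xrightarrow{\ \eta\ }\Tr(RF\Phi)\xrightarrow{\ s(\id)\ }\Tr(\Psi).
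\end{equation}

\begin{lemma}\label{test}
For $\Theta=\mu\ot d$, the map $s(\Theta)$ is $\mu(\beta_d):\mu(F\Phi Rd)\to\mu(\Psi d)$.
\end{lemma}

\begin{proof}
The four operators in~\eqref{s} are $\mu F\Phi\ot Rd$, $\mu\Psi F\ot Rd$, $\mu\Psi FR\ot d$ and
$\mu\Psi\ot d$. The three maps between their traces are $\mu(\alpha_{Rd})$, the identity, and
$\mu(\Psi\eps_d)$.
\end{proof}

When $\Phi$, $\Psi$ and $\alpha$ are identities, we write $s_F$ for~\eqref{s} and $HH_*(F)$
for~\eqref{trace map}. A compact object $M\in C$ is the same as a functor $M:\Vect\to C$ with a
continuous right adjoint. Its {\em character} is $[M]=HH_*(M)(1)$.

\begin{corollary}\label{composition}
If $F':D\to E$ is a second such functor, then $HH_*(F'F)=HH_*(F')\circ HH_*(F)$. In particular,
$[FM]\simeq HH_*(F)[M]$ for every compact object $M$.
\end{corollary}

\begin{proof}
Let $R'$ and $\eta'$ be the right adjoint and unit of $F'$. We have
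$s_{F'F}(\Theta)=s_{F'}(\Theta)\circ s_F(R'\Theta F')$, since in rank one Lemma~\ref{test} turns this
into the formula for the counit of a composite. The unit of the composite is $R\eta'F\circ\eta$. By
naturality of $s_F$,
\begin{align*}
HH_*(F'F)&=s_{F'}(\id)\circ s_F(R'F')\circ\Tr(R\eta'F)\circ\Tr(\eta)\\
&=s_{F'}(\id)\circ\Tr(\eta')\circ s_F(\id)\circ\Tr(\eta).\qedhere
\end{align*}
\end{proof}

\section{Integration in geometry}\label{geom}

\subsection{Standard identities}\label{identities}

We use the following properties of $\cS$. None of them involves traces, and
Section~\ref{sources} explains where they come from.

\begin{itemize}
\item[(A)] For a space $X$, the category $\cS(X)$ is symmetric monoidal with unit $\omega_X$.
Pullbacks $f^!$ are symmetric monoidal and functorial in $f$.

\item[(B)] A representable map $f$ has a pushforward $f_*$, functorial in $f$. It satisfies base
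change with arbitrary pullbacks, and the projection formula $f_*(A\ot f^!B)\simeq f_*A\ot B$. These
structures are compatible with composition and with external products $\bt$.

\item[(C)] Proper maps are stable under composition and base change. If $f$ and $f\circ t$ are
proper, then so is $t$. For $f$ proper, $f_*$ is left adjoint to $f^!$. The counits $\eps_f$ are
compatible with composition and with $\bt$. Under the isomorphisms in (B), they satisfy
$$
\eps_f(A\ot B)=\eps_f(A)\ot B,\qquad a^!\eps_f=\eps_{f_1}a^!,\qquad \eps_fa_*=a_*\eps_{f_1}.
$$
Here $f_1$ is the base change of $f$ along a map $a$, which is representable in the last identity.

\item[(D)] For a stack $X$, the functor $\bt:\cS(X)\ot\cS(X)\to\cS(X\times X)$ is an equivalence,
under which $\Gamma_X\ot\Gamma_X\simeq\Gamma_{X\times X}$. For a representable map of stacks
$f:X\to Y$, there is an isomorphism $\Gamma_Yf_*\simeq\Gamma_X$, compatible with composition and with
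$f\mapsto f\times f$. The pairing
$$
\pair AB=\Gamma_X(A\ot B)
$$
identifies $\cS(X)$ with its dual.
\end{itemize}

\subsection{Pairings}

For a representable map of stacks $f:X\to Y$, the projection formula gives an isomorphism
\begin{equation}\label{transpose}
\pair{f_*A}{B}\simeq\pair{A}{f^!B},
\end{equation}
compatible with composition and with $f\mapsto f\times f$. For an arbitrary map of stacks,
\eqref{transpose} is the definition of $f_*$, as in~\cite{DG,BN}. For $f$ proper, integration is the
transformation $\int_f=\Gamma_Y\eps_f:\Gamma_Xf^!\to\Gamma_Y$.

\begin{lemma}\label{counit}
For $f$ proper, the map $\pair{\eps_f(A)}{B}:\pair{f_*f^!A}{B}\to\pair AB$ is
$$
\textstyle\int_f:\Gamma_Xf^!(A\ot B)\longrightarrow\Gamma_Y(A\ot B).
$$
In particular, it agrees with $\pair{A}{\eps_f(B)}$.
\end{lemma}

\begin{proof}
Apply $\Gamma_Y$ to the first identity in (C). The result is symmetric in $A$ and $B$.
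\end{proof}

\subsection{Delta sheaves}

For a representable map $b:T\to V$, put $\delta_{T/V}=b_*\omega_T$. If $t:T'\to T$ is proper, then
$b_*\eps_t(\omega_T)$ is a map
$$
\textstyle\int_t:\delta_{T'/V}\longrightarrow\delta_{T/V}.
$$
These maps are compatible with composition in $t$, and with pushforward along representable maps out
of $V$.

If $V$ is a stack, then $\Gamma_V\delta_{T/V}\simeq\omega(T)$ by (D), and $\Gamma_V\int_t$ is the
usual integration map. A fixed locus formed from stacks of different kinds need not be a stack. In
that case we take this formula as the definition of $\omega(T)$. By (D), it is unaffected by
composing $b$ with a representable map of stacks.

\begin{lemma}\label{delta}
Let $a:V_1\to V$ be a map, and let the subscript $1$ denote base change along $a$.
\begin{enumerate}
\item There is an isomorphism $a^!\delta_{T/V}\simeq\delta_{T_1/V_1}$, compatible with composition
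in $a$. It takes $a^!\int_t$ to $\int_{t_1}$.
\item If $a$ is proper, the counit $a_*a^!\delta_{T/V}\simeq\delta_{T_1/V}\to\delta_{T/V}$ is
integration along $T_1\to T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism is base change for $b$. The two assertions about integration are the second and
third identities in (C), evaluated on $\omega_T$.
\end{proof}

\section{Traces for sheaves}\label{shvs}

\subsection{Traces of correspondences}

Let $X$ be a stack. By (D), there is an equivalence $K\mapsto\Theta_K$ from $\cS(X\times X)$ to
$\End(\cS(X))$, with
$$
\Theta_{P\bt Q}=\pair{P}{-}\ot Q .
$$
We call $K$ the kernel of $\Theta_K$. Checking in rank one gives
\begin{equation}\label{kernel}
\pair{\Theta_KA}{B}\simeq\pair{K}{A\bt B}.
\end{equation}
Put $\delta_X=\Delta_{X*}\omega_X$. By~\eqref{transpose}, $\pair{\delta_X}{A\bt B}\simeq\pair AB$.
Hence $\delta_X$ is the kernel of the identity.

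\begin{prop}\label{traces}
Let $Z$ be a self-correspondence of $X$, and put $c_Z=(q_Z,p_Z):Z\to X\times X$. There is an
isomorphism, natural in $K$,
$$
\Tr(\Theta_K\Phi_Z)\simeq\Gamma_Z\,c_Z^!K .
$$
In particular, $\Tr(\Phi_Z)\simeq\omega(Z|_\Delta)$.
\end{prop}

\begin{proof}
For $K=P\bt Q$, the left side is
$$
\pair{P}{q_{Z*}p_Z^!Q}\simeq\pair{q_Z^!P}{p_Z^!Q}=\Gamma_Z\,c_Z^!(P\bt Q).
$$
For the last assertion, take $K=\delta_X$ and apply Lemma~\ref{delta}(1).
\end{proof}

This proves part (5) of Theorem~\ref{main}. Part (1) is the case $Z=X$.

\subsection{Integration formulas}\label{sheaf funct}

Let $f:X\to Y$ be a proper map of stacks, with unit $\eta$ and counit $\eps$, and put $h=f\times f$.
Checking in rank one with~\eqref{transpose} gives
\begin{equation}\label{conjugate}
f_*\Theta_Lf^!\simeq\Theta_{h_*L},\qquad f^!\Theta_Kf_*\simeq\Theta_{h^!K}.
\end{equation}
Put $X'=(X\times X)\times_{Y\times Y}Y\simeq X\times_YX$. Then $f^!f_*$ has kernel
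$h^!\delta_Y\simeq\delta_{X'/X\times X}$.

\begin{lemma}\label{unit}
The relative diagonal $d:X\to X'$ is proper, and the kernel of $\eta$ is
$\int_d:\delta_X\to h^!\delta_Y$.
\end{lemma}

\begin{proof}
The projection $X'\to Y$ is a base change of $h$, and its composite with $d$ is $f$. So $d$ is proper
by (C). We show that both maps $\delta_X\to h^!\delta_Y$ are adjoint to
$\int_f:h_*\delta_X\to\delta_Y$. For $\int_d$, this follows from Lemma~\ref{delta}(2).

For $\eta$, note first that $\eps_h(K)$ is the kernel of
$$
\eps\,\Theta_K\,\eps:f_*f^!\Theta_Kf_*f^!\longrightarrow\Theta_K .
$$
Indeed, for $K=P\bt Q$ both are $\eps(P)\bt\eps(Q)$, by (C) and the symmetry in Lemma~\ref{counit}.
So the map adjoint to the kernel of $\eta$ is the kernel of
$$
f_*f^!\xrightarrow{\ f_*\eta f^!\ }f_*f^!f_*f^!\xrightarrow{\ \eps\eps\ }\id .
$$
This composite is $\eps$, by the triangle identity.

It remains to compare the kernel of $\eps$ with $\int_f=\Delta_{Y*}\eps(\omega_Y)$. Pair each with
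$A\bt B$. By~\eqref{kernel} and~\eqref{transpose}, we obtain $\pair{\eps(A)}{B}$ and
$\pair{\eps(\omega_Y)}{A\ot B}$. In each case the source is identified with $\Gamma_Xf^!(A\ot B)$
by~\eqref{transpose} for the map $h\Delta_X=\Delta_Yf$. By Lemma~\ref{counit}, both maps are
$\int_f$ evaluated on $A\ot B$.
\end{proof}

Now let $(f,u):(X,Z)\to(Y,W)$ be a proper map. Transposing $q_Z^!f^!\simeq u^!q_W^!$ gives
$f_*q_{Z*}\simeq q_{W*}u_*$. Define
$$
\beta:f_*\Phi_Zf^!\simeq q_{W*}u_*u^!p_W^!\xrightarrow{\ \eps_u\ }\Phi_W ,
$$
and let $\alpha:f_*\Phi_Z\to\Phi_Wf_*$ be the transformation with mate $\beta$.

If the left square of~\eqref{map of corr} is Cartesian, then $\alpha$ is the isomorphism used
in~\cite{BN}, induced by the base change $u_*p_Z^!\simeq p_W^!f_*$. Indeed, that isomorphism has mate
$\beta$ by the second identity in (C).

\begin{prop}\label{functoriality}
The map $u_\Delta$ is proper, and the map on traces induced by $(f_*,\alpha)$ is
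$\int_{u_\Delta}:\omega(Z|_\Delta)\to\omega(W|_\Delta)$.
\end{prop}

\begin{proof}
Put $T=Z\times_{Y\times Y}Y$. Since $hc_Z=c_Wu$, this is both the base change of $X'$ along $c_Z$ and
the base change of $W|_\Delta$ along $u$. Thus $u_\Delta$ factors as
$$
Z|_\Delta\longrightarrow T\longrightarrow W|_\Delta ,
$$
a base change of $d$ followed by a base change of $u$. In particular, it is proper. We match these
two maps with the two maps in~\eqref{trace map}.

By Proposition~\ref{traces} and Lemma~\ref{unit}, the first map in~\eqref{trace map} is
$\Gamma_Zc_Z^!\int_d$. By Lemma~\ref{delta}(1), it is integration along $Z|_\Delta\to T$.

For the second, let $K\in\cS(Y\times Y)$ be arbitrary. By~\eqref{conjugate} and
Proposition~\ref{traces}, $s(\Theta_K)$ is a map
$$
\Gamma_Z\,c_Z^!h^!K\simeq\Gamma_Z\,u^!c_W^!K\longrightarrow\Gamma_W\,c_W^!K .
$$
We claim that it is $\int_u$. For $K=P\bt Q$, Lemma~\ref{test} identifies it with
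$$
\pair{P}{\beta_Q}=\pair{q_W^!P}{\eps_u(p_W^!Q)} .
$$
By Lemma~\ref{counit}, this is $\int_u$ evaluated on $q_W^!P\ot p_W^!Q=c_W^!K$, which proves the
claim. Now take $K=\delta_Y$. By Lemma~\ref{delta}(2), $s(\id)$ is integration along
$T\to W|_\Delta$.

We have identified the middle term with $\omega(T)$ twice, once through $c_Z^!h^!\delta_Y$ and once
through $u^!c_W^!\delta_Y$. The two identifications agree by Lemma~\ref{delta}(1). So the composite
is $\int_{u_\Delta}$.
\end{proof}

This proves part (6) of Theorem~\ref{main}. Part (2) is the case $Z=X$, $W=Y$, $u=f$.

\subsection{Character formulas}\label{characters}

Part (3) follows from part (2) and Corollary~\ref{composition}.

For part (4), we first define the restrictions. The stack $\cL BG=G/G$ is smooth of dimension zero.
The left-invariant trivialization of the tangent bundle of $G$ presents the tangent complex of $G/G$
as a map between two copies of the adjoint bundle, so its determinant is trivial. Thus $\omega_{G/G}$
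is the structure sheaf when $\cS=\cQ^!$, and the constant sheaf when $\cS=\cD$.

Let $\delta_g$ be the pushforward of $k$ along the affine map $g:\operatorname{Spec}k\to G/G$. In
either theory, the section $1$ of $\delta_g$ is a morphism
$$
r:\omega_{G/G}\longrightarrow\delta_g .
$$
For $\cQ^!$, the map $\Gamma(r):\omega(G/G)\to k$ evaluates an invariant function at $g$. In both
theories we denote $\Gamma(r)$ by $|_g$. The fiber of $\cL f$ over $g$ is $X^g$. So by
Lemma~\ref{delta}(1), the global sections of $(\cL f)^!r$ give a map
$\omega(\cL(X/G))\to\omega(X^g)$, which we denote by $|_{X^g}$.

Naturality of $\int_{\cL f}$ with respect to $r$ gives a commutative square
$$
\xymatrix@C=4em{
\omega(\cL(X/G))\ar[r]^-{\int_{\cL f}}\ar[d]_{|_{X^g}} & \omega(G/G)\ar[d]^{|_g}\\
\omega(X^g)\ar[r] & k .}
$$
By Lemma~\ref{delta}(2), the bottom arrow is integration over $X^g$. Evaluating on $[M]$ and applying
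part (3) gives part (4).

\subsection{Ind-coherent sheaves and $\cD$-modules}\label{sources}

It remains to account for (A)--(D).

\begin{thm}[{\cite[Vol.~II, Ch.~3, Theorem 5.4.3 and \S6]{GR}}]
Consider the $(\infty,2)$-category of spaces, correspondences with representable outgoing leg, and
proper maps between correspondences. Then $\cQ^!$ is a right-lax symmetric monoidal functor from it
to dg categories. On ind-inf-schemes this functor is strictly monoidal, and the pairing defined by
pushforward to a point is perfect.
\end{thm}

The same holds for $\cD(X)=\cQ^!(X_{dR})$, since the de Rham functor preserves fiber products,
ind-inf-schemes, and representable and proper maps~\cite[Vol.~II, Ch.~4]{GR}.

Properties (A) and (B) are part of this functoriality, as is (D) for ind-inf-schemes. The stability
properties of proper maps are among the conditions for the $2$-category to be defined. The counit
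$\eps_f$ is the image of $f$, viewed as a map from $Y\leftarrow X\to Y$ to the identity
correspondence. Composing this map with the correspondence for $a^!$ or $a_*$ gives the last two
identities in (C). The first identity is the second one applied to $f\times\id$ and the diagonal.

\subsubsection{QCA stacks}

Let $\Gamma^\circ_X$ denote ordinary global sections: coherent cohomology for $\cQ^!$, and de Rham
cohomology for $\cD$. The latter need not be continuous.

\begin{thm}[{\cite[\S\S3--4 and 6--9]{DG}}]\label{DG}
Let $X$ be a QCA stack.
\begin{enumerate}
\item The category $\cQ^!(X)$ is compactly generated by coherent sheaves, and $\cD(X)$ by the
$\cD$-modules induced from them. External product gives an equivalence
$\cS(X)\ot\cS(X')\simeq\cS(X\times X')$ for every space $X'$.
\item Let $\Gamma_X$ be the continuous functor that agrees with $\Gamma_X^\circ$ on compact objects.
The pairing $\Gamma_X(A\ot B)$ is perfect. For $\cQ^!$, we have $\Gamma_X=\Gamma_X^\circ$.
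\item Induction from $\cQ^!$ to $\cD$ commutes with $\bt$ and with schematic pushforward. Both
$\Gamma_X$ and $\Gamma_X^\circ$ take an induced $\cD$-module to the cohomology of the inducing sheaf.
\end{enumerate}
\end{thm}

The functors $\Gamma^\circ$ have Leray isomorphisms $\Gamma_Y^\circ f_*\simeq\Gamma_X^\circ$ for
schematic $f$, and K\"unneth maps, with the compatibilities required in (D). These come from the
unit maps $\cO_Y\to f_*\cO_X$ and $k_Y\to f_*k_X$, which respect composition and products. For
$\cQ^!$, the K\"unneth maps are isomorphisms, and we are done.

For $\cD$, we argue as in~\cite[\S1]{GV}. A transformation from a continuous functor to
$\Gamma_X^\circ$ is determined on compact objects, so it factors uniquely through $\Gamma_X$. The
same holds for functors of two variables. Hence the Leray and K\"unneth maps lift uniquely to
$\Gamma$, together with their compatibilities. The lifts are isomorphisms on induced $\cD$-modules by
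Theorem~\ref{DG}(3), and therefore on all objects.

\subsubsection{Mixed cases}

A QCA stack that is representable over an ind-inf-scheme is a scheme. So the only case of (D) not
yet covered is a map from an ind-inf-scheme $X$ to a QCA stack $Y$. Here $\cS(X)$ is the colimit,
along pushforwards, of the categories $\cS(S)$ for schemes $S\to X$
\cite[Vol.~II, Ch.~3, \S4]{GR}. We take the colimit of the isomorphisms for the schematic maps
$S\to Y$.

Finally, if $X$ in part (4) is ind-proper but not a scheme, then $T=X/G$ may fall outside
Setting~\ref{setting}. Our proof applies to it as well, because (D) holds with
$\Gamma_T=\Gamma_{BG}f_*$ and $\Gamma_{T\times T}=\Gamma_{BG\times BG}(f\times f)_*$. The
compatibilities for $f$ and the diagonals hold by construction, and we check the two remaining
assertions.

The reduction of $X$ is a union of $G$-stable closed subschemes $X_i$ of finite type. The maps
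$X_i/G\to T$ are proper and their pullbacks are jointly conservative. So pushforwards of compact
objects from the $X_i/G$ compactly generate $\cS(T)$. Hence $\cS(T)$ is dualizable, and tensoring
with it commutes with limits. This reduces the K\"unneth equivalence to the case of affine schemes.

To see that the pairing is perfect, use base change to write
$$
(\Gamma_T\ot\id)\,\delta_T\simeq(\Gamma_{BG}\ot\id)(\id\times f)^!\delta_{BG}
\simeq f^!\omega_{BG}=\omega_T .
$$
By the projection formula, $(\Gamma_T\ot\id)(\delta_T\ot(A\bt\omega_T))\simeq A$. So $\delta_T$ is a
coevaluation for the pairing. This completes the proof of Theorem~\ref{main}.

\end{document}
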